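\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lam}{\lambda}
\newcommand{\vl}{\vec{\lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Convergence of the topological vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 05E05, 30B40}
\begin{abstract}
We determine for which string couplings and K\"ahler classes the Gromov--Witten partition function of a semi-projective toric Calabi--Yau threefold with a compact divisor converges. For almost every real coupling it converges on the whole K\"ahler cone and, after normalization, continues to the extended K\"ahler cone and no further. The main tool is a Hilbert--Schmidt estimate for the topological vertex.
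\end{abstract}
\maketitle

\section{Introduction}

The topological vertex of Aganagic, Klemm, Mari\~no and Vafa \cite{AKMV} sums the Gromov--Witten (GW) invariants of a toric Calabi--Yau (TCY) threefold $X$ over all genera, one curve class at a time (see \cite{LLLZ,MOOP} for the mathematical theory). The outcome is the partition function
\[
Z_X(q,t)=\sum_\beta Z_\beta(q)\,e^{-t\cdot\beta},
\]
a formal series whose coefficients are rational functions of $q=e^{\sqrt{-1}g_s}$. Whether it defines a function of the K\"ahler class $t$ when the string coupling $g_s$ is a number has been studied mostly by experiment. For real $g_s$ the poles of the coefficients are dense, yet there is numerical evidence for a nonzero radius of convergence; see Grassi, Mari\~no and Zakany \cite[\S4]{GMZ}. For nonreal $g_s$, computations for local $\CP^2$ suggest that the coefficients of degree $m$ grow like $e^{cm^2}$, at least if $|g_s|$ is not too small \cite[\S2.2]{Mar}. Convergence theorems are known for Nekrasov's partition functions, in five dimensions with $|q|\neq1$ \cite{BS,FM} and in four dimensions \cite{ABT,LF}. These concern special geometries, and a different series, in which the fiber classes have already been summed to rational functions.

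We solve the problem for all semi-projective TCY threefolds with a compact divisor. Suppose first that $|q|=1$ and that $q$ is not a root of unity. The answer then depends on $q$ only through the number
\[
\delta(q)=\limsup_{k\to\infty}\frac1k\log\frac1{|1-q^k|}\in[0,\infty].
\]
We show that $Z_X(q,t)$ converges absolutely if every compact torus invariant curve has area greater than $2\delta(q)$ with respect to $t$, and diverges if one of them has smaller area (Theorem \ref{thm:conv}). Since $\delta(q)=0$ for almost every $q$, the series typically converges on the \emph{entire} K\"ahler cone. In particular it is holomorphic at the conifold point of local $\CP^2$, where the generating functions of fixed genus are singular. If $|q|\neq1$, on the other hand, the series diverges for every $t$ (Theorem \ref{thm:div}). Only this last statement needs the compact divisor.

We then find the maximal analytic continuation. For almost every $q$ on the unit circle, the boundary of the complexified K\"ahler cone is a natural boundary of $Z_X$. At the walls of flops this is caused by explicit factors. When they are removed, the partition functions of all the threefolds related to $X$ by flops become a single holomorphic function on the complexified extended K\"ahler cone (Theorem \ref{thm:glue}), and this function cannot be continued across any boundary point (Theorem \ref{thm:natural}). This agrees with Witten's picture \cite{Wit}, in which M-theory has the geometric phases of the string moduli space and none of the others. As an example we treat local $\CP^2$, where we also prove the growth suggested in \cite[(2.20)]{Mar}, for every nonreal $g_s$ and with an exact asymptotic formula (Proposition \ref{prop:P2}).

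The estimate for the vertex is established in \S\ref{sec:vertex}, and \S\ref{sec:tcy} fixes notation for TCY threefolds. Convergence for $|q|=1$ is the subject of \S\ref{sec:conv}, analytic continuation that of \S\ref{sec:cont}, and the case $|q|\ne1$ that of \S\ref{sec:div}. The example is in \S\ref{sec:example}. Appendix \ref{ap} contains the identities for symmetric functions that we need.

\section{Topological vertex on the unit circle}\label{sec:vertex}

\subsection{Definitions}
Throughout the paper, numerical values of $q$ are nonzero and are not roots of unity. We fix $q^{1/2}$ and put $[k]=q^{k/2}-q^{-k/2}$. For a partition $\mu$ we write $|\mu|$, $l(\mu)$ and $\mu^t$ for its size, length and conjugate, $h(x)$ for the hook length of a box $x\in\mu$, and $\kappa(\mu)=\sum_j\mu_j(\mu_j-2j+1)$. The specialization $q^{\mu+\rho}$ of symmetric functions is defined on power sums by
\begin{equation}\label{eq:spec}
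p_k(q^{\mu+\rho})=\frac1{[k]}+\sum_{j=1}^{l(\mu)}\bigl(q^{k(\mu_j-j+1/2)}-q^{k(-j+1/2)}\bigr).
\end{equation}
For $|q|>1$ it is evaluation at $(q^{\mu_j-j+1/2})_{j\ge1}$.

\begin{definition}[\cite{AKMV,ORV}]
The topological vertex is
\begin{equation}\label{eq:vertex}
C_{\lam\mu\nu}(q)=q^{\kappa(\nu)/2}s_\mu(q^\rho)\sum_\eta s_{\lam/\eta}(q^{\mu^t+\rho})\,s_{\nu^t/\eta}(q^{\mu+\rho}).
\end{equation}
\end{definition}

In the rest of this section $|q|=1$. Put
\[
v_k=|1-q^k|^{-2}=e^{2k\delta_k},\qquad c_k(\mu)=\sum_{x\in\mu}\bigl(q^{kh(x)}+q^{-kh(x)}\bigr).
\]
Then $\delta=\delta(q)=\limsup\delta_k$, and $\sum v_kz^k$ has radius of convergence $e^{-2\delta}$. For the normalized Haar measure on the circle,
\begin{equation}\label{eq:measure}
\operatorname{meas}\{q:\delta_k>s\}\le e^{-ks}\qquad(s>0),
\end{equation}
so $\delta=0$ almost everywhere by the Borel--Cantelli lemma.

Our aim is to bound the sums
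\[
S_N(r)=\sum_{|\lam|,|\mu|,|\nu|<N}r^{|\lam|+|\mu|+|\nu|}\,|C_{\lam\mu\nu}(q)|^2\qquad(0<r<1,\ 1\le N\le\infty).
\]

\begin{remark}
Up to signs of the variables, $S_\infty$ is the amplitude of two vertices glued along all three legs. It was computed as a formal series in \cite{HIV,Bry}, and the trace calculation below is of the kind made there. What matters for us is the positivity that appears when $|q|=1$.
\end{remark}

\subsection{Individual summations}
We sum over $\lam$ and $\nu$ first. Put $w_k=2r^k/(1+r^k)$.

\begin{proposition}\label{prop:trace}
For every partition $\mu$ we have $c_k(\mu)\le v_k$ for all $k$, and
\begin{multline}\label{eq:trace}
\sum_{|\lam|,|\nu|<N}r^{|\lam|+|\nu|}|C_{\lam\mu\nu}|^2\\
\le\prod_{n\ge1}\frac1{1-r^{2n}}\ \prod_{x\in\mu}v_{h(x)}\ \exp\Bigl(\sum_{k<N}\frac{w_k}k\bigl(v_k-c_k(\mu)\bigr)\Bigr).
\end{multline}
\end{proposition}

\begin{proof}
Let $a_k=p_k(q^{\mu+\rho})$. Complex conjugation inverts $q^{1/2}$, so \eqref{eq:A-dual} gives $p_k(q^{\mu^t+\rho})=-\bar a_k$. Since $[k]^{-2}=-v_k$, \eqref{eq:A-hook} becomes
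\[
|a_k|^2=v_k-c_k(\mu).
\]
This proves the first statement.

For the second we may assume $N<\infty$. The skew Schur functions that occur involve only the $a_k$ with $k<N$. We therefore redefine $a_k$ to be $0$ for $k\geq N$, and then enlarge the sum to all $\lam,\nu$. By \eqref{eq:A-schur}, $|s_\mu(q^\rho)|^2=\prod_x v_{h(x)}$. In the notation of Appendix \ref{ap}, the sum over $\eta$ in \eqref{eq:vertex} is the $(\lam,\nu^t)$ entry of $T=\Gamma_-(-\bar a)\Gamma_+(a)$. So it remains to compute $\Tr(r^{\mathsf D}Tr^{\mathsf D}T^*)$, where $T^*=\Gamma_-(\bar a)\Gamma_+(-a)$. By \eqref{eq:A-comm} this trace equals
\[
\exp\Bigl(\sum_k\frac{r^k|a_k|^2}k\Bigr)\Tr\bigl(r^{2\mathsf D}\Gamma_-(a')\Gamma_+(a'')\bigr),
\]
with $a'_k=(1-r^{-k})\bar a_k$ and $a''_k=(r^k-1)a_k$. Now use \eqref{eq:A-trace} and
\[
r^k+\frac{r^k(1-r^k)^2}{1-r^{2k}}=w_k.
\]
The result is $\prod_n(1-r^{2n})^{-1}\exp(\sum_{k<N}w_k|a_k|^2/k)$, as a power series in $r$. This function is holomorphic for $|r|<1$, so the series converges to it.
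\end{proof}

The sum over $\mu$ will be compared with a Nekrasov--Okounkov sum, a device used for four-dimensional instanton sums in \cite{ABT}. For $0<z<1$ put
\[
G_\mu(z)=\prod_{x\in\mu}v_{h(x)}|1-zq^{h(x)}|^2=\prod_{x\in\mu}v_{h(x)}\ \exp\Bigl(-\sum_{k\ge1}\frac{z^k}kc_k(\mu)\Bigr).
\]

\begin{lemma}\label{lem:NO}
As power series in $y$,
\[
\sum_\mu y^{|\mu|}G_\mu(z)=\exp\Bigl(\sum_{k\ge1}\frac{y^k}k\,\frac{v_k(1-z^k)^2+z^k}{1-z^ky^k}\Bigr).
\]
\end{lemma}

\begin{proof}
For $|u|=1$, $u\ne1$, we have
\[
z\,\frac{(1-zu)(1-z^{-1}u)}{(1-u)^2}=\frac{|1-zu|^2}{|1-u|^2}=\frac{(1-z)^2}{|1-u|^2}+z.
\]
Hence the lemma is \eqref{eq:A-NO} with $Y=zy$.
\end{proof}

\subsection{The estimate}
The following theorem is the basis of all our convergence results.

\begin{theorem}\label{thm:HS}
Let $|q|=1$, $0<r<1$ and $z=2r/(1+r)$, so that $r=z/(2-z)$.
\begin{enumerate}
\item[(i)] For $1\le N\le\infty$,
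\[
\log S_N(r)\le\frac4{1-z}+2\sum_{k<N}\frac{z^kv_k}k.
\]
\item[(ii)] If $r<e^{-2\delta}$, then $S_\infty(r)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $r\le z<1$. The convexity inequality $(\frac{1+r}2)^k\le\frac{1+r^k}2$ says that $w_k\le z^k$. We shall also use
\begin{equation}\label{eq:eta}
\log\prod_{n\ge1}\frac1{1-z^{2n}}=\sum_{k\ge1}\frac{z^{2k}}{k(1-z^{2k})}\le\sum_{k\ge1}\frac1{2k^2(1-z)}\le\frac1{1-z}.
\end{equation}

(i) We may assume $N<\infty$. Let $|\mu|<N$. Since $v_k-c_k(\mu)\ge0$, we may replace $w_k$ by $z^k$ in \eqref{eq:trace}. Since $|c_k(\mu)|\le2N$, we have $|\sum_{k\ge N}z^kc_k(\mu)/k|\le2/(1-z)$. Therefore
\[
S_N(r)\le\exp\Bigl(\frac3{1-z}+\sum_{k<N}\frac{z^kv_k}k\Bigr)\sum_{|\mu|<N}r^{|\mu|}G_\mu(z).
\]
In Lemma \ref{lem:NO}, each term of the exponent has nonnegative Taylor coefficients, and the terms with $k\ge N$ do not affect the coefficients of $y^n$ for $n<N$. As $(1-z^k)^2\le1-z^kr^k$, it follows that
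\[
\log\sum_{|\mu|<N}r^{|\mu|}G_\mu(z)\le\sum_{k<N}\frac{z^kv_k}k+\sum_{k\ge1}\frac{z^{2k}}{k(1-z^{2k})}.
\]
Now \eqref{eq:eta} gives (i).

(ii) Take $N=\infty$ in \eqref{eq:trace} and write the exponent as
\[
\sum_k\frac{w_kv_k}k-\sum_k\frac{z^k}kc_k(\mu)+\sum_k\frac{z^k-w_k}kc_k(\mu).
\]
The first sum is finite because $w_k\le2r^k$, and it does not depend on $\mu$. The third is at most $\sum_kz^k\min(v_k,2|\mu|)$, which is $o(|\mu|)$ by dominated convergence. Choose $y$ with $r<y<e^{-2\delta}$. Then $S_\infty(r)$ is at most a constant times $\sum_\mu y^{|\mu|}G_\mu(z)$, and this is finite by Lemma \ref{lem:NO}.
\end{proof}

\section{Toric Calabi--Yau threefolds and their K\"ahler cones}\label{sec:tcy}

\subsection{Polygons and curve classes}
Let $P\subset\R^2$ be a convex lattice polygon and let $A=P\cap\Z^2$; we assume $\#A>3$. The cone over a triangulation of $P$ with vertex set $A$ is the fan of a smooth toric threefold $X$ with trivial canonical bundle. It contains a compact divisor if and only if $P$ has an interior lattice point. Intersection numbers with the toric divisors identify $H_2(X,\Z)$ with
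\[
L=\Bigl\{\beta\in\Z^A:\sum_{\omega\in A}\beta(\omega)=0,\ \sum_{\omega\in A}\beta(\omega)\omega=0\Bigr\},
\]
which does not depend on the triangulation. The dual space $L^*_\R$ consists of the functions $A\to\R$ modulo affine functions.

Let $V$ be the number of triangles and $E$ the set of interior edges. The latter correspond to the compact torus invariant curves. If $e\in E$ has endpoints $\omega_1,\omega_2$, and $\omega_3,\omega_4$ are the remaining vertices of the two adjacent triangles, there is a unique relation
\[
a\omega_1+b\omega_2+\omega_3+\omega_4=0,\qquad a+b=-2.
\]
Its vector of coefficients $\gamma_e\in L$ is the class of the curve, and the normal bundle is $\mathcal O(a)\oplus\mathcal O(b)$. We read off the following.

\begin{lemma}\label{lem:class}
The class $\gamma_e$ is primitive in $L$, and it determines the unordered pair $\{a,b\}$.
\end{lemma}

\begin{definition}
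The K\"ahler cone of $X$ is $\K_X=\{t\in L^*_\R:t\cdot\gamma_e>0\text{ for all }e\in E\}$. We call $X$ a TCY threefold over $P$ if $\K_X\ne\emptyset$, that is, if $X$ is semi-projective.
\end{definition}

The dual cone of $\K_X$ is generated by the $\gamma_e$ and is called the Mori cone. Formal sums $\sum_\beta f_\beta Q^\beta$ supported in it form a ring. We evaluate them at $t\in L^*_{\mathbb C}$ by putting $Q^\beta=e^{-t\cdot\beta}$. For an open set $U\subset L_\R^*$ we write $\mathcal T(U)=\{t\in L^*_{\mathbb C}:\re t\in U\}$.

\subsection{Partition functions}
For a family of partitions $\vl=(\lam_e)_{e\in E}$ put $|\vl|=\sum_e|\lam_e|$ and $\beta(\vl)=\sum_e|\lam_e|\gamma_e$. Its weight is
\begin{equation}\label{eq:weight}
Z(\vl)=\prod_{e\in E}(-1)^{(n_e+1)|\lam_e|}q^{n_e\kappa(\lam_e)/2}\prod_{\text{triangles}}C_{\lam\mu\nu}(q).
\end{equation}
Here $(\lam,\mu,\nu)$ are the partitions on the sides of the triangle in cyclic order. A boundary edge carries $\emptyset$. An interior edge carries $\lam_e$ as seen from one side and $\lam_e^t$ as seen from the other, and $n_e=\pm(a-b)/2$, the sign depending on the choice of side (see \cite[\S3.2]{KM}). The partition function is
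\[
Z_X=\sum_{\vl}Z(\vl)\,Q^{\beta(\vl)}=\sum_{\beta\in L}Z_\beta(q)\,Q^\beta.
\]
Each $Z_\beta$ is a finite sum. The expansion of $\log Z_X$ in $g_s$ is the generating function of the GW invariants of $X$ in nonzero classes \cite{LLLZ,MOOP}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $Z_\beta(q)$ lies in the ring $\mathcal R=\Z[q^{\pm1},(1-q^k)^{-1}:k\ge1]$, and $Z_\beta(q^{-1})=Z_\beta(q)$.
\item[(ii)] If $|q|=1$, then $\sum r^{|\vl|}|Z(\vl)|\le S_N(r)^{V/2}$, where the sum is over all $\vl$ with $|\lam_e|<N$ for every $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sequence $q^{\mu+\rho}$ consists of finitely many monomials and a geometric progression, so the complete symmetric functions satisfy $h_k(q^{\mu+\rho})\in q^{k/2}\mathcal R$. The Jacobi--Trudi formula gives $C_{\lam\mu\nu}\in q^{(|\lam|+|\mu|+|\nu|)/2}\mathcal R$, and each interior edge belongs to two triangles. By \eqref{eq:A-dual}, $C_{\lam\mu\nu}(q^{-1})=(-1)^{|\lam|+|\mu|+|\nu|}C_{\lam^t\mu^t\nu^t}(q)$. Thus inverting $q$ has the same effect on \eqref{eq:weight} as conjugating all partitions.

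(ii) The edge factors in \eqref{eq:weight} have modulus one. Consider any finite graph in which no edge joins a vertex to itself, and for each vertex $v$ a function $f_v\geq0$ of labels on the edges at $v$. Then $\sum\prod_vf_v\le\prod_v\|f_v\|_{\ell^2}$. Indeed, if we merge two vertices and sum over the labels on all edges between them, the product of the norms does not increase, by the Cauchy--Schwarz inequality, and we conclude by induction. Apply this to the dual graph of the triangulation with $f_v=r^{(|\lam|+|\mu|+|\nu|)/2}|C_{\lam\mu\nu}|$.
\end{proof}

The partition function of $\mathcal O_{\CP^1}(-1)^{\oplus2}$ is
\[
\Phi(Q)=\exp\Bigl(-\sum_{k\ge1}\frac{Q^k}{k[k]^2}\Bigr).
\]
We shall need the following formal identity of Konishi and Minabe.

\begin{theorem}[{\cite[Lemma 4.2, Theorem 4.4]{KM}}]\label{thm:KM}
Let $X$ and $X^+$ be TCY threefolds over $P$ whose triangulations differ by the choice of diagonal in one parallelogram of area one. Let $\gamma$ be the class of the diagonal in $X$. Then $Z_X/\Phi(Q^\gamma)$ and $Z_{X^+}/\Phi(Q^{-\gamma})$ have the same coefficient of $Q^\beta$ for every $\beta\in L$.
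\end{theorem}

\section{Convergence of partition functions}\label{sec:conv}

\begin{theorem}\label{thm:conv}
Let $X$ be a TCY threefold, $|q|=1$ and $t\in\mathcal T(\K_X)$. Put $m(t)=\min_{e\in E}\re t\cdot\gamma_e$.
\begin{enumerate}
\item[(i)] If $m(t)>2\delta(q)$, then $Z_X(q,t)$ converges absolutely, even as a sum over $\vl$, and locally uniformly in $t$.
\item[(ii)] If $m(t)<2\delta(q)$, then the terms $Z_\beta(q)e^{-t\cdot\beta}$ are unbounded.
\end{enumerate}
In particular, $Z_X(q,\cdot)$ converges on all of $\mathcal T(\K_X)$ if and only if $\delta(q)=0$.
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{lem:basic}(ii) and Theorem \ref{thm:HS}(ii) with $e^{-m(t)}<r<e^{-2\delta}$.

(ii) Here $\delta>0$. Let $\gamma$ be an edge class with $\re t\cdot\gamma=m(t)$, and let $n$ be the number of edges of class $\gamma$. We shall find a sequence of integers $N\to\infty$ with $\delta_N\to\delta$ along which
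\begin{equation}\label{eq:lower}
|Z_{N\gamma}|=(n+o(1))\,v_N/N.
\end{equation}
Since $v_N=e^{2N\delta_N}$, this proves (ii).

\emph{Choice of $N$.} If $\delta<\infty$, start from any sequence with $\delta_N\to\delta$ and replace $N$ by an index $k\le N$ at which $|1-q^k|$ is least. This does not decrease $\delta_N$, and the new indices tend to infinity because $q$ is not a root of unity. If $\delta=\infty$, take indices with $\delta_N\to\infty$ and $\delta_N\ge\delta_k$ for all $k<N$. In both cases $|1-q^N|$ is exponentially small and $|1-q^N|\le|1-q^k|$ for $k<N$.

Write $q=\zeta e^{\sqrt{-1}\theta}$ with $\zeta^N=1$ and $0<|\theta|\le\pi/N$. If $\zeta^k=1$ for some $0<k<N$, then $|1-q^k|<|1-q^N|$. So $\zeta$ is primitive. As $N|\theta|$ is exponentially small, for large $N$ we obtain
\begin{equation}\label{eq:gap}
|1-q^k|\ge4/N-N|\theta|\ge1/N\qquad(0<k<N).
\end{equation}

\emph{Choice of $z$.} We claim that $z\in(0,1)$, possibly depending on $N$, can be chosen so that, with $r=z/(2-z)$,
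\begin{equation}\label{eq:RN}
R_N:=r^{-N}\exp\Bigl(\frac{2V}{1-z}+V\sum_{k<N}\frac{z^kv_k}k\Bigr)=o(v_N/N).
\end{equation}
Let $\delta<\infty$. Since $x/(2-x)>x^2$ for $0<x<1$, we can fix $z<e^{-\delta}$ with $r>e^{-2\delta}$. Then $\sum_kz^k\sqrt{v_k}<\infty$, and by \eqref{eq:gap} and dominated convergence
\[
\sum_{k<N}z^kv_k\le\sum_{k\ge1}z^k\sqrt{v_k}\,\min(\sqrt{v_k},N)=o(N).
\]
This gives \eqref{eq:RN}. If $\delta=\infty$, take $z=e^{-\delta_N}/2$. Then $z^kv_k\le2^{-k}N$ for $k<N$, and $r\ge z/2$. Hence $R_N\le e^{N\delta_N+O(N)}$, which again gives \eqref{eq:RN}.

\emph{The main term.} If $\beta(\vl)=N\gamma$, then $|\vl|\le N$ by the choice of $\gamma$. So either all $|\lam_e|$ are less than $N$, or $\vl$ is concentrated on a single edge of class $\gamma$. By Lemma \ref{lem:basic}(ii) and Theorem \ref{thm:HS}(i), the terms of the first kind contribute at most $R_N$ in absolute value. By \eqref{eq:A-schur}, those concentrated on $e$ contribute
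\begin{equation}\label{eq:edge}
(-1)^{n_eN}\sum_{|\lam|=N}q^{n_e\kappa(\lam)/2}|s_\lam(q^\rho)|^2.
\end{equation}
Conjugating $\lam$ shows that this depends only on $|n_e|$. By Lemma \ref{lem:class} it is the same for all $n$ edges.

Write $s_\lam(q^\rho)=u_\lam+u'_\lam$, where $u_\lam$ is the term proportional to $p_N$ in the power sum expansion. By the Murnaghan--Nakayama rule, $|u_\lam|^2=v_N/N^2$ for the $N$ hooks $\lam=(N-j,1^j)$, and $u_\lam=0$ otherwise. By the Cauchy identity, $\sum_\lam|u_\lam'|^2$ is the coefficient of $y^N$ in $\exp(\sum_{k<N}v_ky^k/k)$, hence at most $R_N$. We have $\kappa(N-j,1^j)=N(N-1-2j)$. So, by the Cauchy--Schwarz inequality, the modulus of \eqref{eq:edge} is
\[
\frac{v_N}{N^2}\Bigl|\sum_{j=0}^{N-1}q^{-n_eNj}\Bigr|+o(v_N/N).
\]
Since $N|1-q^N|\to0$, the last sum is $N(1+o(1))$. This proves \eqref{eq:lower}.
\end{proof}

A Diophantine condition gives a quantitative bound. Fix a norm $\|\cdot\|$ on $L_\R$.

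\begin{corollary}
Let $|q|=1$ and $\tau\ge1$, and suppose that $\inf_kk^\tau|1-q^k|>0$. Then there is a constant $c$ such that $|Z_\beta(q)|\le\exp(c\|\beta\|^{1-1/(2\tau)})$ for all $\beta$. The hypothesis holds with every $\tau>1$ for almost every $q$, and with $\tau=1$ if $g_s/2\pi$ is badly approximable.
\end{corollary}

\begin{proof}
The mutual distances of $1,q,\dots,q^n$ are at least a constant times $n^{-\tau}$, so $\sum_{k\le n}v_k=O(n^{2\tau})$. Summing over dyadic intervals, we get $\sum_kz^kv_k/k=O((1-z)^{1-2\tau})$. Every $\vl$ of class $\beta$ satisfies $|\vl|\le d$ for some $d\geq2$ with $d=O(\|\beta\|)$. Apply Lemma \ref{lem:basic}(ii) and Theorem \ref{thm:HS}(i) with $r=1-d^{-1/(2\tau)}$.
\end{proof}

\section{Analytic continuation of partition functions}\label{sec:cont}

\subsection{Continuation through flops}
Let $\M\subset L_\R^*$ be the set of functions $t$ such that $t(\omega)<\sum c_it(\omega_i)$ whenever $\omega=\sum c_i\omega_i$ expresses a point of $A$ as a convex combination of other points of $A$. Equivalently, every point $(\omega,t(\omega))$ is a vertex of the lower convex hull of the graph of $t$. This open convex polyhedral cone is the extended K\"ahler cone.

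A lattice parallelogram $\sigma\subset P$ of area one defines, up to sign, a class $\gamma_\sigma\in L$ with entries $1,-1,1,-1$ at its vertices. Let $\Pi$ be the set of those $\sigma$ for which the hyperplane $\gamma_\sigma^\perp$ meets $\M$.

\begin{lemma}\label{lem:chambers}
The connected components of $\M\setminus\bigcup_{\sigma\in\Pi}\gamma_\sigma^\perp$ are the K\"ahler cones of the TCY threefolds over $P$. Two components adjacent along $\gamma_\sigma^\perp$ differ by the choice of diagonal in $\sigma$.
\end{lemma}

\begin{proof}
Let $t\in\M$ and consider the subdivision of $P$ given by the lower convex hull. Its cells contain no lattice points other than their vertices. So they are triangles of area $1/2$ or parallelograms of area one.

We claim that $\sigma$ is a cell if and only if $t\cdot\gamma_\sigma=0$. Necessity is clear. Conversely, we may assume that $\sigma=[0,1]^2$ and that $t$ vanishes at its vertices. Let $\omega=(x,y)$ be another point of $A$. By symmetry we may assume $x,y\ge1$. Then
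\[
(x+y-1)\,(1,1)=\omega+(y-1)\,(1,0)+(x-1)\,(0,1),
\]
so $t(\omega)>0$. Hence $\sigma$ is a cell.

Thus the complement of the hyperplanes is the disjoint union of the open convex sets $\K_X$. If $t$ lies on only one hyperplane $\gamma_\sigma^\perp$, then $\sigma$ is the only cell which is not a triangle, and nearby points define refinements of this subdivision.
\end{proof}

Given $X$, choose the sign of each $\gamma_\sigma$ so that it is positive on $\K_X$, and put
\[
\widehat Z_X=Z_X\Big/\prod_{\sigma\in\Pi}\Phi(Q^{\gamma_\sigma}).
\]

\begin{theorem}\label{thm:glue}
The formal sum $\widehat Z_P=\widehat Z_X$ depends only on $P$. If $|q|=1$ and $\delta(q)=0$, it converges absolutely and locally uniformly on $\mathcal T(\M)$.
\end{theorem}

\begin{proof}
When we cross one wall, only the corresponding $\gamma_\sigma$ changes sign. The other factors $\Phi$ are supported in the intersection of the two Mori cones, and so is the series in Theorem \ref{thm:KM}. Hence $\widehat Z_X$ is unchanged. Any two components are joined by a generic segment in $\M$, so the first statement follows.

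If $\delta=0$, then $\Phi$ is holomorphic and has no zeros in the unit disc. By Theorem \ref{thm:conv}, $\widehat Z_P$ converges absolutely on each $\K_X$. The set of real $t$ at which a series converges absolutely is convex by H\"older's inequality, and convergence is locally uniform over its interior. The convex hull of the cones $\K_X$ is $\M$.
\end{proof}

\subsection{Natural boundaries}

\begin{theorem}\label{thm:natural}
For almost every $q$ on the unit circle the following hold.
\begin{enumerate}
\item[(i)] $Z_X(q,\cdot)$ has no meromorphic continuation across any boundary point of $\mathcal T(\K_X)$.
\item[(ii)] $\widehat Z_P(q,\cdot)$ has no meromorphic continuation across any boundary point of $\mathcal T(\M)$.
\end{enumerate}
\end{theorem}

Natural boundaries are known for some explicit $q$-hypergeometric series with $|q|=1$; see for example \cite{DL}. As we have no closed formula, we adapt the proof of the P\'olya--Carlson theorem. The fact that a nonzero integer has modulus at least one is replaced by Jensen's formula in the variable $q$.

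For a series $f(y)=\sum_{d\ge0}f_dy^d$ let $\Delta_n=\det(f_{i+j})_{0\le i,j<n}$. By Kronecker's theorem, $f$ is rational if $\Delta_n=0$ for all large $n$. P\'olya's inequality \cite{Pol} states that if $\sum f_dw^{-d-1}$ extends holomorphically to the connected complement of a compact set $\mathcal C\subset\mathbb C$, then $\limsup|\Delta_n|^{1/n^2}$ is at most the logarithmic capacity of $\mathcal C$.

\begin{proposition}\label{prop:ray}
Let $\gamma$ be the primitive generator of an extremal ray of the Mori cone. For almost every $q$ with $|q|=1$, the series $f(y)=\sum_dZ_{d\gamma}(q)y^d$ converges in the unit disc and has no holomorphic continuation across any point of the unit circle.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:class}, $f_d=Z_{d\gamma}$ is the sum of $Z(\vl)$ over the $\vl$ with $|\vl|=d$ supported on the edges of class $\gamma$. Let $m\ge1$ be the number of these edges. They all have the same sign $\epsilon=(-1)^{n_e+1}$. Convergence for $|y|<1$ and $\delta=0$ follows from Theorem \ref{thm:conv}.

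We first show that $\Delta_n\in\mathcal R$ is nonzero for infinitely many $n$. As $q^{1/2}\to1$, the quantity $[1]^kp_k(q^{\mu+\rho})$ tends to $1$ if $k=1$ and to $0$ if $k>1$. Hence
\[
[1]^{|\lam|+|\mu|+|\nu|}C_{\lam\mu\nu}\to(H_\lam H_\mu H_\nu)^{-1},\qquad H_\lam=\prod_{x\in\lam}h(x).
\]
Since $\sum_{|\lam|=d}H_\lam^{-2}=1/d!$, we get $[1]^{2d}f_d\to(\epsilon m)^d/d!$. So $[1]^{2n(n-1)}\Delta_n$ tends to the $n$-th Hankel determinant of $e^{\epsilon my}$. This function is not rational, and Kronecker's theorem proves the claim.

From now on $n$ runs over the indices with $\Delta_n\neq0$ in $\mathcal R$. Put $u_n(q)=n^{-2}\log|\Delta_n(q)|$. By Jensen's formula, the mean of $\log|1-q^k|$ over the circle is zero, and the mean of $\log|g|$ is nonnegative for $0\ne g\in\Z[q^{\pm1}]$. Therefore $\int u_n\ge0$.

Let $\bar\delta(q)=\sup_k\max(\delta_k,0)$. It is integrable by \eqref{eq:measure}. For $z=e^{-2\bar\delta}/2$ we have $z^kv_k\le2^{-k}$. So Lemma \ref{lem:basic}(ii) and Theorem \ref{thm:HS}(i) give $|f_d|\le c\,(4e^{2\bar\delta})^d$, with $c$ independent of $q$ and $d$. Hence
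\[
|\Delta_n|\le n!\,c^n(4e^{2\bar\delta})^{n(n-1)},
\]
and the $u_n$ have a common integrable majorant. Fatou's lemma now gives $\int\limsup u_n\ge0$.

P\'olya's inequality for the closed unit disc gives $\limsup u_n\le0$ almost everywhere. Therefore $\limsup u_n=0$ almost everywhere. If $f$ continues across a point of the circle, we may instead take for $\mathcal C$ the closed unit disc with a small open disc about a boundary point removed. This set has capacity less than one, so $\limsup u_n(q)<0$. Such $q$ form a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:natural}]
Let $q$ satisfy $\delta(q)=0$ and the conclusion of Proposition \ref{prop:ray} for every extremal ray of every $X$ over $P$. The polar set of a meromorphic function contains no open piece of a real hypersurface. It is therefore enough to exclude holomorphic continuation at a dense set of boundary points.

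(i) Suppose that $Z_X$ continues holomorphically to a neighborhood of $t_0$, where $\re t_0$ lies in the relative interior $F^\circ$ of a facet of $\overline{\K}_X$. Let $\gamma$ be the primitive generator of the dual extremal ray. Choose an integral class $\psi\in F^\circ$, and $\varepsilon>0$ with $\re t_0-\varepsilon\psi\in F^\circ$. Choose an integral class $\xi$ with $\xi\cdot\gamma=1$. After adding a large multiple of $\psi$, we may assume $\xi\in\K_X$. The power series
\[
G(y,w)=\sum_\beta Z_\beta\,e^{-(t_0-\varepsilon\psi)\cdot\beta}\,y^{\xi\cdot\beta}w^{\psi\cdot\beta}
\]
converges for $|y|,|w|<1$ by Theorem \ref{thm:conv}, and it continues to a neighborhood of $(1,e^{-\varepsilon})$. Moreover $G(y,0)=f(e^{-t_0\cdot\gamma}y)$, with $f$ as in Proposition \ref{prop:ray} and $|e^{-t_0\cdot\gamma}|=1$.

We transport the continuation to $w=0$ by the usual argument of Hartogs. For small $\eta>0$ expand $G=\sum_ng_n(w)(y-1+\eta)^n$. By Cauchy's estimates, $g_n=O((2\eta)^{-n})$ uniformly on a small closed disc $D$ about $e^{-\varepsilon}$. Fix $R<1$ with $D\subset\{0<|w|<R\}$. For every $\eta'<\eta$ we also have $g_n=O(\eta'^{-n})$ uniformly on $|w|\le R$. Let $\theta>0$ be the harmonic measure of $\partial D$ at $0$ in the domain $\{|w|<R\}\setminus D$. By the two-constants theorem,
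\[
g_n(0)=O\bigl((2\eta)^{-\theta n}\eta'^{-(1-\theta)n}\bigr).
\]
Letting $\eta'\to\eta$, we see that the Taylor series of $G(y,0)$ at $1-\eta$ has radius of convergence at least $2^\theta\eta>\eta$. This contradicts Proposition \ref{prop:ray}.

(ii) By Lemma \ref{lem:chambers}, $\partial\M$ is a union of facets $F$ of cones $\overline\K_X$. Such a facet spans a hyperplane which does not meet $\M$, and which therefore differs from $\gamma_\sigma^\perp$ for all $\sigma\in\Pi$. So each $\gamma_\sigma$, with the sign chosen for $X$, is positive on $F^\circ$. Hence $\prod_\sigma\Phi(e^{-t\cdot\gamma_\sigma})$ is holomorphic near any $t_0$ with $\re t_0\in F^\circ$. A continuation of $\widehat Z_P$ at $t_0$ would give one of $Z_X$, contrary to (i).
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{thm:natural} holds for every $q$ with $\delta(q)=0$. The proof does not identify the exceptional null set.
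\end{remark}

\section{Divergence off the unit circle}\label{sec:div}

\subsection{Canonical bundles of toric surfaces}
Let $S$ be a smooth projective toric surface with canonical class $K$ and toric divisors $D_1,\dots,D_n$ in cyclic order. For the total space $K_S$ of the canonical bundle, every vertex has an empty leg, and the partition function takes the well-known form \cite{Iq,AKMV}
\begin{equation}\label{eq:KS}
Z_{K_S}=\sum_{\lam^1,\dots,\lam^n}\ \prod_{i\in\Z/n}(-1)^{D_i^2|\lam^i|}\,q^{D_i^2\kappa(\lam^i)/2}\,Q^{|\lam^i|D_i}\,s_{\lam^i}(q^\rho)\,s_{\lam^{i+1}}(q^{\lam^i+\rho}).
\end{equation}
For $S=\CP^2$, the leading terms of its coefficients as Laurent series in $q^{-1}$ were computed by Guo and Zhou \cite{GZ} and by Wang and Yang \cite{WY}. Like them, we order the terms by the number of boxes outside the first rows. We need, in addition, a bound for the sum of all the remaining terms at a fixed value of $q$.

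\begin{proposition}\label{prop:KS}
Let $-K$ be nef, let $H$ be an ample class and let $|q|>1$. Then, as $m\to\infty$,
\[
Z_{mH}(q)=(-1)^{mK\cdot H}\,h^0(S,mH)\,q^{(m^2H^2+mK\cdot H)/2}\Bigl(\prod_{k\ge1}(1-q^{-k})^{-n}+o(1)\Bigr).
\]
\end{proposition}

\begin{proof}
Put $x=q^{-1}$ and $p=\prod_{k\geq1}(1-|x|^k)^{-1}$. A semistandard tableau of given shape is determined by the numbers of entries $j$ in row $i$ for $j>i$. Hence, if $|y_{j+1}/y_j|\le|x|$ for all $j$,
\[
\Bigl|s_\lam(y)\prod_jy_j^{-\lam_j}\Bigr|\le\prod_{i\le l(\lam)}\prod_{j>i}(1-|y_j/y_i|)^{-1}\le p^{l(\lam)}.
\]
Consider a term of \eqref{eq:KS} of class $mH$. Put $B_j=\sum_i\lam^i_jD_i$, so that $B_1\ge B_2\ge\cdots$ and $\sum_jB_j$ has class $mH$. Let $s=\sum_i(|\lam^i|-\lam^i_1)$. We extract the monomial $\prod_j y_j^{\lam_j}$ from each Schur function and use $D_i^2+2=-K\cdot D_i$. The term becomes $(-1)^{mK\cdot H}q^{\mathcal E}U$, where
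\[
\mathcal E=\sum_{j\ge1}\bigl(\tfrac12B_j^2+(j-\tfrac12)K\cdot B_j\bigr),\qquad|U|\le p^{2(n+s)}.
\]
By the Hodge index theorem, $B_j^2\le(H\cdot B_j)^2/H^2\le(H\cdot B_1)(H\cdot B_j)/H^2$. Therefore
\[
\sum_jB_j^2\le m\,H\cdot B_1\le m^2H^2-ms.
\]
As $K\cdot B_j\le0$, we get $\mathcal E\le\mathcal E_0-ms/2$, where $\mathcal E_0=(m^2H^2+mK\cdot H)/2$.

There are $N_m=h^0(S,mH)$ effective torus invariant divisors of class $mH$. A term is determined by the divisor $\sum_jB_j$ and by the rows below the first. So there are at most $c^sN_m$ terms with a given $s$, for a constant $c$. The terms with $s\ge1$ thus contribute at most
\[
N_m|q|^{\mathcal E_0}p^{2n}\sum_{s\ge1}(cp^2|x|^{m/2})^s=o(N_m|q|^{\mathcal E_0}).
\]
The $N_m$ terms with $s=0$ have $\lam^i=(d_i)$, $\mathcal E=\mathcal E_0$ and
\[
U=\prod_ih_{d_i}(1,x,x^2,\dots)\,h_{d_{i+1}}(1,x^{d_i+1},x^{d_i+2},\dots).
\]
This is bounded, and tends to $\prod_k(1-x^k)^{-n}$ as $\min_id_i\to\infty$. The $d_i$ are the lattice distances from a lattice point of the polygon of $mH$ to its sides. For any fixed $R$, the proportion of lattice points with $\min_id_i\le R$ tends to zero. The proposition follows.
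\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:div}
Let $X$ be a TCY threefold containing a compact divisor, and let $|q|\ne1$. Then the terms $Z_\beta(q)e^{-t\cdot\beta}$ are unbounded for every $t\in L^*_{\mathbb C}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic}(i) we may assume $|q|>1$. Call a series \emph{tame} if its coefficients are $e^{O(\|\beta\|)}$ or smaller. We must show that $Z_X$ is not tame. Tame series supported in the Mori cone form a ring, and $\Phi(Q^\gamma)^{\pm1}$ is tame because $\Phi$ is holomorphic and nonzero near $0$. By the first statement of Theorem \ref{thm:glue}, tameness of $Z_X$ therefore depends only on the polygon $P$.

Let $P'\subset P$ be minimal among the convex lattice polygons with an interior lattice point. We claim that it has only one. Suppose that $\omega,\omega'$ are two, and consider the points at which the line through them leaves $P'$. If the point beyond $\omega'$ lies inside a side $[u,u']$, then $\omega'$ is interior to the smaller polygon with vertices $\omega,u,u'$; likewise with $\omega$ and $\omega'$ exchanged. If both points are vertices, let $b$ be the one beyond $\omega'$ and let $u,u'$ be its neighbors. Then $\omega'$ is interior to the convex hull of $\omega,b,u,u'$, which omits the other vertex. Either case contradicts minimality.

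Joining the interior point of $P'$ to all lattice points on the boundary, we obtain a TCY threefold $K_S$ over $P'$ with $-K$ nef. By Proposition \ref{prop:KS}, no TCY threefold over $P'$ has a tame partition function.

We now pass from $P'$ to $P$ through convex lattice polygons, each with one more lattice point than the preceding one. To do so, always add a point which minimizes the number of lattice points in the new convex hull. Define $\psi\colon A\to\R$ to be zero on $P'$, and give each new point $\omega$ in turn a sufficiently large value. This is the placing construction \cite[\S4.3]{DRS}: the old cells of the lower convex hull survive, and the new ones are triangles with apex $\omega$ and base on the boundary of the preceding polygon. All lattice points of such a triangle other than $\omega$ lie on its base. So the cells of $\psi$ are $P'$ and some triangles of lattice height one.

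For generic $t\in\M$ and small $\varepsilon>0$, the function $\psi+\varepsilon t$ lies in $\K_Y$ for a TCY threefold $Y$ over $P$ whose triangulation refines this subdivision. We have $\psi\cdot\gamma_e\ge0$, with equality exactly when $e$ is interior to a cell. Hence the part of $Z_Y$ supported on $\psi^\perp$ is the product of the partition functions of the cells. A triangle of height one carries a chain of $(0,-2)$-curves with classes $\gamma_1,\dots,\gamma_k$, where $k\geq0$, and its partition function is $\prod_{i\le j}\Phi(Q^{\gamma_i+\dots+\gamma_j})^{-1}$ \cite{IK}. If $Z_X$ were tame, then so would be $Z_Y$, its part on $\psi^\perp$, and the partition function of the cell $P'$. This is a contradiction.
\end{proof}

The compact divisor cannot be omitted, since $\Phi$ converges near $0$ when $|q|\neq1$.

\section{Example: local \texorpdfstring{$\CP^2$}{P2}}\label{sec:example}

For $X=K_{\CP^2}$ there is one variable $Q$, and $\mathcal T(\K_X)=\mathcal T(\M)$ corresponds to $0<|Q|<1$. Write $Z_X=\sum_mZ_m(q)Q^m$ and $\log Z_X=\sum_mF_m(q)Q^m$. The second series is the Gopakumar--Vafa form of the free energy.

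\begin{proposition}\label{prop:P2}
\begin{enumerate}
\item[(i)] Let $|q|=1$. The radius of convergence of $Z_X$ is $e^{-2\delta(q)}$ if $\delta(q)>0$, and is at least $1$ if $\delta(q)=0$. For almost every $q$ it equals $1$, and the unit circle is a natural boundary.
\item[(ii)] Let $|q|>1$. As $m\to\infty$,
\[
F_m(q)=F_m(q^{-1})\sim(-1)^m\,\frac{m^2}2\,q^{m(m-3)/2}\prod_{k\ge1}(1-q^{-k})^{-3}.
\]
In particular $\log|F_m|\sim\frac12|\operatorname{Im}g_s|\,m^2$ for every nonreal $g_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Theorems \ref{thm:conv} and \ref{thm:natural}. By Proposition \ref{prop:KS}, the formula in (ii) holds for $Z_m$. In particular $|Z_m|\le cm^2|q|^{m(m-3)/2}$ for $m\geq1$, with some $c\ge1$. Now $|F_m-Z_m|$ is at most the sum of $|Z_{m_1}\cdots Z_{m_k}|$ over the compositions of $m$ with $k\ge2$ parts. There are at most $4^s$ compositions with largest part $m-s$, and they satisfy $\sum m_i^2\le m^2-ms$. Hence
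\[
|F_m-Z_m|\le cm^2|q|^{m(m-3)/2}\sum_{s\ge1}(16c\,|q|^{-m/2})^s=o(|Z_m|).\qedhere
\]
\end{proof}

\begin{remark}
In each fixed genus, the generating function of local $\CP^2$ is singular at the conifold point, where $|Q|\approx e^{-2.9}$, and it can be continued to the orbifold point, which lies on $|Q|=1$ \cite{ABK}. At almost every real coupling the opposite holds: $Z_X$ is holomorphic at the first point and cannot be continued across the second. The two statements are compatible, because the genus expansion is taken coefficient by coefficient at $q=1$, where the poles of the coefficients accumulate. If $\delta(q)=0$, the only singularities of $\log Z_X$ in the unit disc are logarithmic ones at the zeros of $Z_X$.
\end{remark}

\appendix
\section{Formulae for symmetric functions}\label{ap}

General facts about Schur functions are taken from \cite{Mac}. We have $\kappa(\mu^t)=-\kappa(\mu)\in2\Z$ and
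\begin{equation}\label{eq:A-schur}
C_{\mu\emptyset\emptyset}=C_{\emptyset\mu\emptyset}=C_{\emptyset\emptyset\mu}=s_\mu(q^\rho)=q^{\kappa(\mu)/4}\prod_{x\in\mu}[h(x)]^{-1}.
\end{equation}
The following standard identities hold between rational functions of $q^{1/2}$:
\begin{align}
p_k(q^{\mu^t+\rho})&=-p_k(q^{\mu+\rho})\big|_{q^{1/2}\to q^{-1/2}},\label{eq:A-dual}\\
p_k(q^{\mu+\rho})\,p_k(q^{\mu^t+\rho})&=[k]^{-2}+\sum_{x\in\mu}\bigl(q^{kh(x)}+q^{-kh(x)}\bigr).\label{eq:A-hook}
\end{align}
The first holds because the sets $I=\{\mu_i-i+\frac12\}$ and $J=\{j-\mu^t_j-\frac12\}$ partition $\Z+\frac12$. For the second, let $n\ge1$. The pairs in $I\times J$ with difference $n$ correspond to the hooks of length $n$. Those with difference $-n$ are $n$ more in number, one for each residue class modulo $n$. Finally $\sum_nnq^{-kn}=[k]^{-2}$ for $|q|>1$.

The $q$-analogue of the Nekrasov--Okounkov formula \cite{DH,INRS} (see also \cite{RW}) is the following identity of power series in $Y$ with coefficients in $\mathbb Q(q,z)$:
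\begin{multline}\label{eq:A-NO}
\sum_\mu Y^{|\mu|}\prod_{x\in\mu}\frac{(1-zq^{h(x)})(1-z^{-1}q^{h(x)})}{(1-q^{h(x)})^2}\\
=\exp\Bigl(\sum_{k\ge1}\frac{Y^k}{k(1-Y^k)}\,\frac{(1-z^kq^k)(1-z^{-k}q^k)}{(1-q^k)^2}\Bigr).
\end{multline}

Give $\mathbb C[p_1,p_2,\dots]$ the Hermitian product for which the Schur functions are orthonormal, and let $\mathsf D$ be the degree operator. For a sequence $a=(a_k)$ put
\[
\Gamma_-(a)=\exp\Bigl(\sum_k\frac{a_kp_k}k\Bigr),\qquad\Gamma_+(a)=\exp\Bigl(\sum_ka_k\frac\partial{\partial p_k}\Bigr).
\]
Then $\Gamma_-(a)s_\eta=\sum_\lam s_{\lam/\eta}(a)s_\lam$ and $\Gamma_+(a)s_\lam=\sum_\eta s_{\lam/\eta}(a)s_\eta$, where $s_{\lam/\eta}(a)$ is the value at $p_k=a_k$. In particular $\Gamma_\pm(a)^*=\Gamma_\mp(\bar a)$. Writing $ra=(r^ka_k)$, we have
\begin{equation}\label{eq:A-comm}
\Gamma_\pm(a)\,r^{\mathsf D}=r^{\mathsf D}\,\Gamma_\pm(r^{\pm1}a),\qquad\Gamma_+(a)\Gamma_-(b)=e^{\sum_ka_kb_k/k}\,\Gamma_-(b)\Gamma_+(a),
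\end{equation}
\begin{equation}\label{eq:A-trace}
\Tr\bigl(u^{\mathsf D}\Gamma_-(a)\Gamma_+(b)\bigr)=\prod_{k\ge1}\frac1{1-u^k}\exp\Bigl(\frac{u^ka_kb_k}{k(1-u^k)}\Bigr).
\end{equation}
To check the last formula, note that the trace is a product over the variables $p_k$, and that the diagonal entry of $e^{a_kp_k/k}e^{b_k\partial/\partial p_k}$ at $p_k^n$ is $\sum_j\binom nj(a_kb_k/k)^j/j!$.

\end{document}
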